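\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\d{\mathrm{d}}
\def\RR{{\mathbb R}}
\def\BB{{\mathbb B}}
\def\CV{{\mathcal V}}
\def\proj{\operatorname{proj}}

\begin{document}

\title[Orthogonal polynomials on convex bodies]
{Sharp $L^p$ bounds for orthogonal polynomials on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an orthogonal polynomial of degree $n$ for the normalized Lebesgue measure on an arbitrary
convex body in $\RR^d$. We prove that, for $2\le p\le\infty$,
$$
\|f\|_p\le c\,n^{\sigma(p)}\|f\|_2,\qquad
\sigma(p)=\max\big\{(d-1)(\tfrac12-\tfrac1p),\ 2d(\tfrac12-\tfrac1p)-\tfrac12\big\},
$$
with an additional factor $(\log(n+1))^{1/p}$ at $p=2+2/d$. The constant depends only on $d$ and $p$, and
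neither the exponent nor the logarithm can be improved. For $p>4$ we also find the order of growth on each
individual body: orthogonality improves the Nikol'skii inequality by exactly the factor $\sqrt n$. The results
extend to powers of concave functions as weights, and they give $L^p$ bounds for the partial sums of Fourier
orthogonal series that are sharp on cones. No formula for the reproducing kernels is used.
\end{abstract}

\maketitle

\section{Introduction}

Bounds for orthogonal polynomials underlie most results on the convergence of Fourier orthogonal series.
In several variables, sharp bounds are available on a short list of domains, such as the sphere, the ball,
the simplex and the circular cone, where the reproducing kernels are given by an addition formula; see
\cite{DaiX,DX,So,X20}. On a general convex body there is no such formula, and no differential operator is
known to have the orthogonal polynomials as eigenfunctions. Much has been learned in this generality
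about the space of \emph{all} polynomials of degree at most $n$, including Nikol'skii inequalities, Christoffel
functions and optimal meshes \cite{DaiP,DP,Pr}, but little about the orthogonal polynomials themselves.
In this paper we obtain their sharp $L^p$ bounds on arbitrary convex bodies.

We begin with the known results. Throughout the paper,
$$
2\le p\le\infty\qquad\hbox{and}\qquad \tau=\tfrac12-\tfrac1p .
$$
Sogge \cite{So} proved that a spherical harmonic $Y$ of degree $n$ on $\mathbb S^d$ satisfies the sharp inequality
$$
\|Y\|_p\le c\,n^{\max\{(d-1)\tau/2,\ d\tau-1/2\}}\|Y\|_2 .
$$
Dai and Xu \cite{DaiX} proved analogues on the ball and the simplex. For an orthogonal polynomial $f$ of degree
$n$ for the Lebesgue measure on the simplex in $\RR^d$, $d\ge2$, their result is
\begin{equation}\label{eq:DaiXu}
\|f\|_p\le c\,\|f\|_2\begin{cases} n^{(d-\frac12)\tau}, & \tau\le\frac1{2d+1},\\
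 n^{2d\tau-\frac12}, & \tau\ge\frac1{2d+1}.\end{cases}
\end{equation}
They showed that the second bound is sharp and left the sharpness of the first one open. On a general convex
body, the best bound known to us ignores orthogonality. It is the Nikol'skii inequality \cite{DP}
\begin{equation}\label{eq:Nik}
\|f\|_p\le M_n^{\tau}\|f\|_2\le c\,n^{2d\tau}\|f\|_2,\qquad \deg f\le n,
\end{equation}
where $M_n$ is the maximum of the reciprocal of the Christoffel function.

Our first theorem states that, on every convex body in $\RR^d$,
\begin{equation}\label{eq:intro1}
\|f\|_p\le c\,n^{\max\{(d-1)\tau,\ 2d\tau-1/2\}}\|f\|_2,\qquad p\ne2+\tfrac2d ,
\end{equation}
for every orthogonal polynomial $f$ of degree $n$. Both exponents are attained on the simplex, so that
\eqref{eq:intro1} also gives the correct form of the first bound in \eqref{eq:DaiXu}. Our second theorem takes the
shape of the body into account. It states that
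\begin{equation}\label{eq:intro2}
\|f\|_p\le c\,n^{-1/2}M_n^{\tau}\|f\|_2,\qquad p>4,
\end{equation}
and that this is the true order of growth on \emph{every} convex body.

The starting point of this work was the paper of Xu \cite{X22}, which examines how the vertex of a cone affects
Bernstein inequalities and relies on the addition formula. For the size of orthogonal polynomials with
$p>2+2/d$, our results show that such a vertex is the worst singularity a convex body can have. The addition
formula is replaced by an inequality of Bernstein type for homotheties. If $z$ is any point of the body, then
\begin{equation}\label{eq:intro3}
\big\|f(\cdot)-f\big(\cdot+r(z-\cdot)\big)\big\|_2^2\le c\,n\,r\,\|f\|_2^2,\qquad 0\le r\le\tfrac12,
\end{equation}
for orthogonal $f$. For a general polynomial of degree $n$, the left-hand side can be comparable to $\|f\|_2^2$
already when $r\sim n^{-2}$. We combine \eqref{eq:intro3} with a complementary estimate, which says that averaging
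$f$ over the homotheties with a fixed center reduces its norm by the factor $n^{-1/2}$. The same circle of ideas
gives a sharp monotonicity of the Christoffel function in the degree.

Several tools have antecedents. The positivity in \eqref{eq:accretive} is a form of the Rellich--Pohozaev identity.
The same vector field is used in \cite{CLM}, where the trace estimate of \cite{MW} for $L^2$ projections on
simplices is extended to star-shaped sets. The operator in the proof of Theorem \ref{thm:mono} corresponds to the
Blaschke factor in the theory of M\"untz--Legendre polynomials \cite{BEZ}. Comparison of Christoffel functions by
homotheties and by polynomials of one affine function is used in \cite{DP}. The passage from $L^2\to L^p$ to
$L^p\to L^p$ bounds follows the localization scheme familiar from Bochner--Riesz means \cite{So}.

Section 2 contains the statements and their discussion. The inequalities for homotheties are proved in Section 3,
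the $L^p$ bounds and their sharpness in Section 4, and the applications in Section 5.

Unless stated otherwise, $c$ denotes a positive constant that depends only on $p$ and on the number $D$ defined
below, and that need not be the same at each occurrence. The notation $A\sim B$ means $c^{-1}B\le A\le cB$.

\section{Main results}

The bounds that hold uniformly over all convex bodies are in the first subsection, and those adapted to a given
body are in the second. The third subsection concerns pointwise bounds, partial sums and perturbed weights.

\subsection{Main results for all convex bodies}
Let $\Omega\subset\RR^d$, $d\ge1$, be a compact convex set with nonempty interior. We consider probability measures
$$
\d\mu=W(x)\,\d x,\qquad W=\phi^\alpha,\quad \alpha\ge0,\qquad\hbox{and set}\quad D=d+\alpha,
$$
where $\phi$ is nonnegative and concave on $\Omega$. The Lebesgue measure is the case $\alpha=0$, $D=d$.
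A geometric mean of nonnegative concave functions is concave, so this class of weights is closed under products.
It contains the Jacobi weights with nonnegative exponents on the cube, the ball and the simplex. It also contains
the weights $(t^2-\|x\|^2)^{a}(1-t)^b$, $a,b\ge0$, on the solid cone of \cite{X20,X22}.

All norms and inner products are taken with respect to $\mu$. Let $\Pi_n$ be the space of real polynomials of total
degree at most $n$, and let $\CV_n$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$. The orthogonal projections
onto $\CV_n$ and $\Pi_n$ are denoted by $\proj_n$ and $S_n$, and their kernels by $P_n(x,y)$ and $K_n(x,y)$. We define
$$
\Lambda_p(n)=\max_{0\ne f\in\CV_n}\frac{\|f\|_p}{\|f\|_2},\qquad
M_n=\max_{x\in\Omega}K_n(x,x)=\max_{0\ne P\in\Pi_n}\frac{\|P\|_\infty^2}{\|P\|_2^2}.
$$
Thus $\Lambda_p(n)$ is the norm of $\proj_n:L^2\to L^p$, and also that of $\proj_n:L^{p'}\to L^2$, where $1/p+1/p'=1$.

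\begin{thm}\label{thm:all}
Let $p_D=2+2/D$. For every $\Omega$ and $W$ as above and $n\ge1$,
\begin{equation}\label{eq:all}
\Lambda_p(n)\le c\begin{cases}
n^{(D-1)\tau}, & 2\le p<p_D,\\
n^{(D-1)\tau}\,(\log(n+1))^{1/p}, & p=p_D,\\
n^{2D\tau-\frac12}, & p_D<p\le\infty .
\end{cases}
\end{equation}
\end{thm}

For $d=1$ and $\alpha=0$, the critical exponent is $4$, as it is for the Legendre polynomials. We call $(\Omega,W)$
\emph{conic} if, after an affine change of variables, $\Omega$ is the convex hull of the origin and a convex subset
of the hyperplane $x_d=1$, and $W$ is homogeneous of degree $\alpha$.

\begin{prop}\label{prop:sharp}
Theorem \ref{thm:all} is sharp in the following sense.
\begin{enumerate}
\item[(i)] If $(\Omega,W)$ is conic, then $\Lambda_p(n)\ge c\,n^{2D\tau-\frac12}$.
\item[(ii)] If $d\ge2$ and $W$ is a multiple of $(1-x_1-\cdots-x_d)^\alpha$ on the standard simplex, then
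$\Lambda_p(n)\ge c\,n^{\max\{(D-1)\tau,\,2D\tau-\frac12\}}$.
\item[(iii)] For the Lebesgue measure on $[-1,1]^d$ and $2\le p<\infty$, the two sides of \eqref{eq:all} are
comparable. In particular, the logarithm cannot be removed.
\end{enumerate}
\end{prop}

\subsection{Main results for a given convex body}
The next theorem depends on the body and the weight only through $M_n$.

\begin{thm}\label{thm:each}
For every $\Omega$ and $W$ as above and $n\ge1$,
\begin{equation}\label{eq:each}
\Lambda_p(n)\le c\begin{cases}
(M_n/n^2)^{\tau}, & 2\le p<4,\\
(M_n/n^2)^{\tau}\,(\log(n+1))^{1/4}, & p=4,\\
n^{-1/2}M_n^{\tau}, & 4<p\le\infty .
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
\max_{0\le k\le n}\Lambda_p(k)\sim n^{-1/2}M_n^{\tau},\qquad 4<p\le\infty .
\end{equation}
\end{thm}

Every known estimate of $M_n$ thus yields the order of growth of the orthogonal polynomials. For the Lebesgue
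measure, it is shown in \cite{DP} that $M_n\sim n^{\kappa}$, with constants depending on $\Omega$, where $\kappa=d+1$
if $\partial\Omega$ is $C^2$, $\kappa=2d$ if $\Omega$ is a polytope, and $\kappa=2+2(d-1)/q$ if $\Omega$ is the unit ball
of $\ell^q$, $1\le q\le2$. In these cases \eqref{eq:exact} gives the order $n^{\kappa\tau-1/2}$.

The range $p>4$ in \eqref{eq:exact} cannot be enlarged in general. On the unit disk $M_n\sim n^3$, and the orthogonal
polynomial $f=\operatorname{Re}(x_1+ix_2)^n$ satisfies $\|f\|_p\sim n^{-1/p}$. Hence the first bound in \eqref{eq:each}
is attained there, and \eqref{eq:exact} fails for $p<4$. For $p=4$ it fails on the interval, by
Proposition \ref{prop:sharp}(iii). We do not determine the exact order on each individual body when $p\le4$.

\subsection{Pointwise bounds and partial sums}
The case $p=\infty$ of both theorems comes from the following pointwise result.

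\begin{thm}\label{thm:mono}
For every $x\in\Omega$, the sequence $K_n(x,x)\big/\binom{n+D}{n}^2$, $n=0,1,\ldots$, is nonincreasing. Consequently,
\begin{equation}\label{eq:pointwise}
P_n(x,x)\le\frac{2D}{n+D}\,K_n(x,x),\qquad x\in\Omega .
\end{equation}
If $(\Omega,W)$ is conic and $x$ is the vertex, then the sequence is identically $1$.
\end{thm}

For $n=1$ and $\alpha=0$, the bound $K_1(x,x)\le(d+1)^2$ is the known fact that an isotropic convex body lies in the ball
of radius $\sqrt{d(d+2)}$ \cite{KLS}. At an interior point $K_n(x,x)=O(n^d)$, by comparison with a small ball, so
\eqref{eq:pointwise} gives $P_n(x,x)=O(n^{d-1})$. For $d=1$ this says that the orthonormal polynomials are bounded at $x$.
The doubling condition used in \cite{X22} does not suffice for bounds of this kind: on the circle, orthonormal
polynomials can grow like a power of $n$ for a weight bounded above and below \cite{De}.

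We next turn to the Fourier orthogonal series.

\begin{thm}\label{thm:Sn}
Let $d\ge2$, $\frac{2d}{d-1}<p<\infty$ and $n\ge1$. Then
$$
\|S_n\|_{L^p\to L^p}\le c\max_{0\le k\le 2n}\Lambda_p(k)\le c\,n^{2D\tau-\frac12},
$$
and $\|S_n\|_{L^p\to L^p}\le c\,n^{-1/2}M_n^\tau$ if $p>4$. If $(\Omega,W)$ is conic, then at least one of $S_{n-1}$
and $S_n$ has norm at least $c\,n^{2D\tau-\frac12}$.
\end{thm}

By duality, the same bounds hold on $L^{p'}$. Finally, concavity of the weight is needed only up to a H\"older
continuous factor. This is an analogue of the theorem of Korous \cite[Theorem 7.1.3]{Sz}.

\begin{prop}\label{prop:Korous}
Let $h$ be positive on $\Omega$ and H\"older continuous of order $s$, $\frac12<s\le1$. If $f$ is an orthogonal polynomial
of degree $n\ge1$ for the weight $hW$, then $\|f\|_p/\|f\|_2$ is bounded by the right-hand sides of \eqref{eq:all} and
\eqref{eq:each}, with a constant that also depends on $h$ and $\Omega$.
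\end{prop}

\section{Homotheties and the Christoffel function}

The first subsection contains the inequalities on which the whole paper rests. Theorem \ref{thm:mono} is proved in
the second.

\subsection{Auxiliary inequalities}
For $z\in\Omega$ and $0<t\le1$, let
$$
H_{z,t}(x)=z+t(x-z),\qquad E_z=\la x-z,\nabla\ra .
$$
The homothety $H_{z,t}$ maps $\Omega$ into itself. On polynomials that are homogeneous of degree $k$ in $x-z$, composition
with $H_{z,t}$ acts as multiplication by $t^k$, and $E_z$ acts as multiplication by $k$.

\begin{lem}
Let $z\in\Omega$ and $0<t\le1$. For every Borel function $g\ge0$,
\begin{equation}\label{eq:contract}
\int_\Omega g\circ H_{z,t}\,\d\mu\le t^{-D}\int_{H_{z,t}\Omega}g\,\d\mu .
\end{equation}
For every polynomial $u$,
\begin{equation}\label{eq:accretive}
2\la E_zu,u\ra+D\|u\|_2^2\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Concavity gives $\phi(H_{z,t}x)\ge t\phi(x)$, so that $W(x)\le t^{-\alpha}W(H_{z,t}x)$. A change of variables now proves
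\eqref{eq:contract}. It follows that the smooth function $F(t)=t^D\|u\circ H_{z,t}\|_2^2$ satisfies $F(t)\le F(1)$ for
$0<t\le1$. Hence $F'(1)\ge0$, which is \eqref{eq:accretive}.
\end{proof}

Orthogonality enters through the next two lemmas. The first is \eqref{eq:intro3}.

\begin{lem}\label{lem:Bernstein}
For $f\in\CV_n$, $n\ge1$, $z\in\Omega$ and $0\le r\le\frac12$,
$$
\|f-f\circ H_{z,1-r}\|_2^2\le c\,n\,r\,\|f\|_2^2 .
$$
\end{lem}

\begin{proof}
Let $t=1-r$. Since $f\circ H_{z,t}-t^nf\in\Pi_{n-1}$, we have $\la f\circ H_{z,t},f\ra=t^n\|f\|_2^2$. By
\eqref{eq:contract}, the left-hand side is therefore at most
$$
(1-2t^n+t^{-D})\|f\|_2^2\le(2n+2^{D+1}D)\,r\,\|f\|_2^2 .\qedhere
$$
\end{proof}

For $z\in\Omega$, define an operator on polynomials by
$$
R_zf=D\int_0^1 f\circ H_{z,t}\;t^{D-1}\,\d t .
$$

\begin{lem}\label{lem:average}
If $f\in\CV_n$ and $z\in\Omega$, then $R_zf\in\Pi_n$ and
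$$
\|R_zf\|_2^2\le\frac{2D}{n+D}\,\|f\|_2^2 .
$$
\end{lem}

\begin{proof}
The operator $R_z$ multiplies the part of $f$ that is homogeneous of degree $k$ in $x-z$ by $D/(k+D)$. Hence $u=R_zf$
satisfies $(E_z+D)u=Df$ and $u-\frac D{n+D}f\in\Pi_{n-1}$. By \eqref{eq:accretive} and orthogonality,
$$
\frac D2\|u\|_2^2\le\la(E_z+D)u,u\ra=D\la f,u\ra=\frac{D^2}{n+D}\|f\|_2^2 .\qedhere
$$
\end{proof}

\subsection{Monotonicity of the Christoffel function}
Recall that $K_n(x,x)$ and $P_n(x,x)$ are the maxima of $P(x)^2/\|P\|_2^2$ over $\Pi_n$ and $\CV_n$, respectively.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $n\ge1$, $z\in\Omega$ and $P\in\Pi_n$. There is a $u\in\Pi_n$ such that $P=(n+D+E_z)u$. The polynomial
$Q=(n-E_z)u$ belongs to $\Pi_{n-1}$. By \eqref{eq:accretive},
$$
\|P\|_2^2-\|Q\|_2^2=(2n+D)\big(D\|u\|_2^2+2\la E_zu,u\ra\big)\ge0 .
$$
Since $E_zu$ vanishes at $z$, we have $P(z)=\frac{n+D}nQ(z)$. Consequently,
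\begin{equation}\label{eq:ratio}
K_n(z,z)\le\Big(\frac{n+D}n\Big)^2K_{n-1}(z,z),
\end{equation}
which is the stated monotonicity. Since $P_n=K_n-K_{n-1}$ and $1-a^2\le2(1-a)$, it implies \eqref{eq:pointwise}.

Suppose that $(\Omega,W)$ is conic. Under $\mu$, the variable $x_d$ has density $Dt^{D-1}$ on $[0,1]$ and is independent
of $x/x_d$. Thus the average of a polynomial of degree $m$ over the section $x_d=t$ is a polynomial in $t$ of degree at most
$m$. It follows that
\begin{equation}\label{eq:radial}
f_k(x)=\sqrt{\tfrac{2k+D}D}\;P_k^{(D-1,0)}(1-2x_d)
\end{equation}
belongs to $\CV_k$ and has norm $1$, where $P_k^{(a,b)}$ is the Jacobi polynomial. Since
$$
f_k(0)^2=\frac{2k+D}D\binom{k+D-1}k^2=\binom{k+D}k^2-\binom{k+D-1}{k-1}^2,
$$
we obtain $K_n(0,0)\ge\binom{n+D}n^2$. The opposite inequality follows from the monotonicity and $K_0=1$.
\end{proof}

Since $1+D/n\le(1+1/n)^D$, the inequality \eqref{eq:ratio} gives
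\begin{equation}\label{eq:doubling}
M_n\le(n+1)^{2D}\qquad\hbox{and}\qquad M_{kn}\le k^{2D}M_n,\quad k=1,2,\ldots,
\end{equation}
whereas \eqref{eq:pointwise} gives, for $n\ge1$,
\begin{equation}\label{eq:sup}
\Lambda_\infty(n)\le c\,(M_n/n)^{1/2}\le c\,n^{D-\frac12}.
\end{equation}
We shall also need
\begin{equation}\label{eq:Nikp}
\|P\|_\infty\le c\,M_n^{1/p}\|P\|_p,\qquad P\in\Pi_n .
\end{equation}
For $p<\infty$, this follows by the usual argument with powers (cf.\ \cite{DP}). If $k=\lceil p/2\rceil$, then
$$
\|P\|_\infty^{2k}\le M_{kn}\|P^k\|_2^2\le M_{kn}\|P\|_\infty^{2k-p}\|P\|_p^p,
$$
and we apply \eqref{eq:doubling}.

\section{$L^p$ bounds for orthogonal polynomials}

Each of Theorems \ref{thm:all} and \ref{thm:each} follows from a weak type inequality at the critical exponent. The
first subsection contains an estimate on line segments, and the second contains the two weak type inequalities. The
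theorems are proved in the third subsection, and Proposition \ref{prop:sharp} in the fourth.

All quantities in Section 2 are invariant under affine changes of variables. By John's theorem we may therefore assume,
except in the examples, that
\begin{equation}\label{eq:John}
\BB^d\subset\Omega\subset d\,\BB^d ,
\end{equation}
where $\BB^d$ is the closed unit ball.

\subsection{Polynomials on line segments}
Let $w$ be one of the two points $\pm(\frac12,0,\ldots,0)$, and let $\Omega_w=\{x\in\Omega:\|x-w\|\ge\frac12\}$.
The two sets $\Omega_w$ cover $\Omega$.

\begin{lem}\label{lem:segment}
For $x\in\Omega_w$ and $P\in\Pi_n$, $n\ge1$,
$$
\int_0^{1/2}\big|P\big(x+r(w-x)\big)\big|^2\,\d r\le c\,\frac{M_n}{n^2}\,\|P\|_2^2 .
$$
\end{lem}

\begin{proof}
Write $H_t=H_{w,t}$, and let $y$ be the point where the ray from $w$ through $x$ meets $\partial\Omega$. Then $x=H_{t_0}y$
with $\frac1{4d}\le t_0\le1$, and $x+r(w-x)=H_{(1-r)t_0}y$. Hence it suffices to prove
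\begin{equation}\label{eq:ray}
\int_{1/(8d)}^1|P(H_ty)|^2\,\d t\le c\,\frac{M_n}{n^2}\,\|P\|_2^2 .
\end{equation}

Choose an affine function $\ell$ with $\ell(y)=0$ and $\ell(\Omega)=[0,1]$, and put $a=\ell(w)$. The ball of radius $\frac12$
about $w$ lies in $\Omega$, so $\|\nabla\ell\|\le2a$. By \eqref{eq:John}, $1\le a+4da$, that is, $a\ge1/(4d+1)$. The formula
$$
q(\sin^2\theta)=\left(\frac{\sin(2n+1)\theta}{(2n+1)\sin\theta}\right)^2
$$
defines a polynomial $q$ of degree $2n$ such that $q(0)=1$ and $0\le q(s)\le\min\{1,(n^2s)^{-1}\}$ on $[0,1]$. The polynomial
$(P\circ H_t)(q\circ\ell)$ has degree at most $3n$ and takes the value $P(H_ty)$ at $y$. By \eqref{eq:contract},
\begin{equation}\label{eq:needle}
|P(H_ty)|^2\le M_{3n}\,t^{-D}\int_{H_t\Omega}P(v)^2\,q(s_v(t))^2\,\d\mu(v),
\end{equation}
where
$$
s_v(t)=\ell(H_t^{-1}v)=a+\frac{\ell(v)-a}t .
$$

Fix $v\in\Omega$. We estimate the integral of $q(s_v(t))^2$ over those $t\in(0,1]$ for which $v\in H_t\Omega$; for such $t$ we
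have $0\le s_v(t)\le1$. Where $s_v(t)\ge a/2$, the integrand is at most $4a^{-2}n^{-4}$. The set where $0\le s_v(t)<a/2$ is an
interval, since $s_v$ is monotone, and on it $s_v'(t)=(a-s_v(t))/t\ge a/2$. Its contribution is at most
$$
\frac2a\int_0^\infty\min\{1,(n^2s)^{-2}\}\,\d s=\frac4{an^2}.
$$
The whole integral is thus at most $cn^{-2}$. Integrating \eqref{eq:needle} over $\frac1{8d}\le t\le1$ and using Fubini's
theorem and \eqref{eq:doubling}, we obtain \eqref{eq:ray}.
\end{proof}

\begin{cor}\label{cor:growth}
For $1\le k\le n$, we have $M_k/k^2\le c\,M_n/n^2$.
\end{cor}

\begin{proof}
By \eqref{eq:doubling} with $D=1$, a polynomial $g$ of one variable of degree at most $k$ satisfies
$g(0)^2\le2(k+1)^2\int_0^{1/2}g(r)^2\,\d r$. Given $P\in\Pi_k\subset\Pi_n$ and $x\in\Omega_w$, we apply this to
$g(r)=P(x+r(w-x))$ and use Lemma \ref{lem:segment}.
\end{proof}

\subsection{Weak type inequalities}

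\begin{prop}\label{prop:weak}
Let $f\in\CV_n$, $n\ge1$, and $\|f\|_2=1$. For every $\lambda>0$,
\begin{align}
\mu\{|f|>\lambda\}&\le c\,n^{1-1/D}\lambda^{-2-2/D},\label{eq:weak1}\\
\mu\{|f|>\lambda\}&\le c\,M_n\,n^{-2}\lambda^{-4}.\label{eq:weak2}
\end{align}
\end{prop}

\begin{proof}
For $x,z\in\Omega$ and $0<r\le\frac12$, let
$$
F_r(x,z)=(R_xf)\big(x+r(z-x)\big)=D\int_0^1f\big(x+tr(z-x)\big)\,t^{D-1}\,\d t .
$$
The point $x+tr(z-x)$ equals both $H_{x,tr}(z)$ and $H_{z,1-tr}(x)$. The first representation leads to uniform bounds, and
the second to $L^2$ bounds. By the second representation, Lemma \ref{lem:Bernstein} and Minkowski's inequality,
\begin{equation}\label{eq:close}
\|f-F_r(\cdot,z)\|_2^2\le c\,n\,r,\qquad z\in\Omega .
\end{equation}

To prove \eqref{eq:weak1}, set $r=(8D/(n\lambda^2))^{1/D}$. It suffices to show that
\begin{equation}\label{eq:goal}
\mu\{|f|>\lambda\}\le c\,n\,r\,\lambda^{-2}.
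\end{equation}
If $r>\frac12$, this follows from Chebyshev's inequality. If $r\le\frac12$, let
$$
g(x)=\int_\Omega F_r(x,z)\,\d\mu(z)=\int_\Omega(R_xf)\circ H_{x,r}\,\d\mu .
$$
By the Cauchy--Schwarz inequality, \eqref{eq:contract} and Lemma \ref{lem:average},
$$
|g(x)|^2\le r^{-D}\|R_xf\|_2^2\le\frac{2D}{n\,r^D}=\frac{\lambda^2}4,\qquad x\in\Omega .
$$
Hence $|f-g|>\lambda/2$ wherever $|f|>\lambda$. Since $\|f-g\|_2^2\le c\,nr$ by \eqref{eq:close} and Minkowski's inequality,
\eqref{eq:goal} follows.

To prove \eqref{eq:weak2}, fix one of the two points $w$. For $0<r\le\frac12$, we now let
$$
g(x)=\frac1r\int_0^rF_\rho(x,w)\,\d\rho .
$$
Again $\|f-g\|_2^2\le c\,nr$. For $x\in\Omega_w$, we apply Lemma \ref{lem:segment} to the polynomial $R_xf$ and then use
Lemma \ref{lem:average}. This gives
$$
|g(x)|^2\le\frac1r\int_0^{1/2}\big|(R_xf)\big(x+\rho(w-x)\big)\big|^2\,\d\rho\le\frac{c_1M_n}{r\,n^3},
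$$
where $c_1$ depends only on $D$. Set $r=4c_1M_n/(n^3\lambda^2)$. If $r\le\frac12$, then $|g|\le\lambda/2$ on $\Omega_w$, and
adding the resulting bounds for the two sets $\Omega_w$ gives \eqref{eq:goal}. If $r>\frac12$, then \eqref{eq:goal} holds by
Chebyshev's inequality. With this value of $r$, \eqref{eq:goal} is \eqref{eq:weak2}.
\end{proof}

\subsection{Proof of the main results}
The case $p=\infty$ of \eqref{eq:all} and \eqref{eq:each} is \eqref{eq:sup}. Let $p<\infty$, $f\in\CV_n$ and $\|f\|_2=1$.
Suppose that, for some $q>2$ and $0<\lambda_0\le\lambda_1$,
$$
\mu\{|f|>\lambda\}\le c\,\lambda^{-2}(\lambda_0/\lambda)^{q-2}\quad(\lambda>0),\qquad\|f\|_\infty\le\lambda_1 .
$$
We split the integral $\|f\|_p^p=p\int_0^{\lambda_1}\lambda^{p-1}\mu\{|f|>\lambda\}\,\d\lambda$ at $\lambda_0$. Using $\|f\|_2=1$
on the first part, we obtain
$$
\|f\|_p^p\le c\,\lambda_0^{p-2}\Big(1+\int_1^{\lambda_1/\lambda_0}s^{p-q-1}\,\d s\Big).
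$$
Therefore
\begin{equation}\label{eq:integrate}
\|f\|_p\le c\,\lambda_0^{2\tau}\begin{cases}1,&p<q,\\ (1+\log(\lambda_1/\lambda_0))^{1/p},&p=q,\\
(\lambda_1/\lambda_0)^{1-q/p},&p>q.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By \eqref{eq:weak1} and \eqref{eq:sup}, we can take $q=p_D$, $\lambda_0=n^{(D-1)/2}$ and $\lambda_1=c\,n^{D/2}\lambda_0$ in
\eqref{eq:integrate}. It remains to note that
$$
(D-1)\tau+\frac D2\Big(1-\frac{p_D}p\Big)=2D\tau-\frac12 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:each}]
By \eqref{eq:weak2} and \eqref{eq:sup}, we can take $q=4$, $\lambda_0=M_n^{1/2}/n$ and $\lambda_1=c\,n^{1/2}\lambda_0$ in
\eqref{eq:integrate}. Since $-2\tau+\frac12(1-\frac4p)=-\frac12$, this proves \eqref{eq:each}.

Let $p>4$, so that $2\tau>\frac12$. For $1\le k\le n$, Corollary \ref{cor:growth} gives
$$
\Lambda_p(k)\le c\,k^{-1/2}M_k^\tau\le c\,k^{-1/2}(k/n)^{2\tau}M_n^\tau\le c\,n^{-1/2}M_n^\tau .
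$$
Since $\Lambda_p(0)=1\le\Lambda_p(1)$, this is the upper bound in \eqref{eq:exact}. For the lower bound, note that if $I$ is a
finite set of degrees and $P\in\bigoplus_{k\in I}\CV_k$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cluster}
\|P\|_p\le\sum_{k\in I}\Lambda_p(k)\|\proj_kP\|_2\le(\#I)^{1/2}\max_{k\in I}\Lambda_p(k)\,\|P\|_2 .
\end{equation}
Choose $P\in\Pi_n$ with $\|P\|_2=1$ and $\|P\|_\infty=M_n^{1/2}$. By \eqref{eq:Nikp}, $\|P\|_p\ge c\,M_n^\tau$. We now apply
\eqref{eq:cluster} with $I=\{0,\ldots,n\}$.
\end{proof}

\subsection{Sharpness}
We use two classical facts about polynomials of one variable. The first is the asymptotic formula
\cite[Theorem 8.21.13]{Sz}: for fixed $a\ge0$ and $c_0>0$, and for $c_0/k\le\theta\le\pi/2$,
\begin{equation}\label{eq:Darboux}
\sqrt k\,P_k^{(a,0)}(\cos\theta)=
\frac{\cos\big((k+\frac{a+1}2)\theta-\frac{(2a+1)\pi}4\big)+O\big((k\theta)^{-1}\big)}
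{\sqrt\pi\,(\sin\frac\theta2)^{a+1/2}(\cos\frac\theta2)^{1/2}} .
\end{equation}
The second is the lower bound for the $L^p$ Christoffel function \cite[Section 6.3]{N}: for $p<\infty$ and $\deg g\le n$,
\begin{equation}\label{eq:Nevai}
\int_{-1}^1|g(t)|^p\,\d t\ge c\,\frac{\sqrt{1-x^2}}n\,|g(x)|^p,\qquad -1\le x\le1 .
\end{equation}
We write $L_k=P_k^{(0,0)}$ for the Legendre polynomial. Since $\Lambda_p(n)\ge1$, we may assume that $n$ is large.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) The polynomial $f_n$ in \eqref{eq:radial} satisfies $f_n(0)\sim n^{D-1/2}$. By \eqref{eq:Nikp} and \eqref{eq:doubling},
\begin{equation}\label{eq:radialp}
\|f_n\|_p\ge c\,n^{D-\frac12-\frac{2D}p}=c\,n^{2D\tau-\frac12}.
\end{equation}

(ii) This pair $(\Omega,W)$ is conic with vertex $(1,0,\ldots,0)$, so (i) applies. For the other exponent, let $s=x_1+x_2$ and
$u=(x_1-x_2)/s$. Under $\mu$, the variable $u$ is uniform on $[-1,1]$ and independent of $(s,x_3,\ldots,x_d)$, and $s$ has
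density proportional to $s(1-s)^{D-2}$. For fixed $s,x_3,\ldots,x_d$, an element of $\Pi_{n-1}$ is a polynomial in $u$ of
degree at most $n-1$. Hence the polynomial $f=s^nL_n(u)$ belongs to $\CV_n$. Since $\|s^n\|_p\sim n^{-(D-1)/p}$ and
$\|L_n(u)\|_p\ge\|L_n(u)\|_2$, we obtain $\|f\|_p\ge c\,n^{(D-1)\tau}\|f\|_2$.

(iii) Let $m=\lfloor n/(2d)\rfloor$. Let $J$ be the set of integer vectors $k$ such that $k_1+\cdots+k_d=n$ and $m<k_i\le2m$ for
$i<d$. Then $\#J=m^{d-1}$, and $k_i\sim n$ for all $k\in J$ and all $i\le d$. The polynomial
$$
f(x)=\sum_{k\in J}\prod_{i=1}^d\sqrt{k_i}\,L_{k_i}(x_i)
$$
belongs to $\CV_n$, and $\|f\|_2^2\le\#J$.

We evaluate $f$ on the diagonal by inserting \eqref{eq:Darboux} and expanding the product of the $d$ cosines into exponentials,
indexed by signs $\varepsilon_1,\ldots,\varepsilon_d$. The two terms with all signs equal do not depend on $k\in J$. In any other term,
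$\varepsilon_i\ne\varepsilon_d$ for some $i<d$. The sum over $k_i$ is then a geometric sum with ratio $e^{\pm2i\theta}$, and so has
modulus at most $1/\sin\theta$. Thus, for $1/n\le\theta\le\pi/2$,
$$
f(\cos\theta,\ldots,\cos\theta)=\frac{c\,\#J}{(\sin\theta)^{d/2}}
\Big[\cos\Big(\big(n+\tfrac d2\big)\theta-\tfrac{d\pi}4\Big)+O\Big(\frac1{n\theta}\Big)\Big].
$$
Choose a constant $A\ge1$ so that the error term is at most $\frac14$ for $\theta\ge A/n$. The cosine has modulus at least
$\frac12$ on a fixed proportion of each period. Applying \eqref{eq:Nevai} successively in $x_2,\ldots,x_d$, with $x_1=x$ fixed,
we obtain
\begin{align*}
\|f\|_p^p&\ge c\int_{-1}^1|f(x,\ldots,x)|^p\Big(\frac{\sqrt{1-x^2}}n\Big)^{d-1}\d x\\
&\ge c\,(\#J)^p\,n^{1-d}\int_{A/n}^1\theta^{\,d-dp/2}\,\d\theta .
\end{align*}
Consequently,
$$
\Lambda_p(n)\ge c\,n^{(d-1)\tau}\Big(\int_{A/n}^1\theta^{\,d-dp/2}\,\d\theta\Big)^{1/p}.
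$$
The exponent $d-dp/2$ equals $-1$ exactly when $p=2+2/d$, and evaluating the integral gives the three cases of \eqref{eq:all}.
\end{proof}

\section{Partial sums and perturbed weights}

Theorem \ref{thm:Sn} is proved in the first subsection and Proposition \ref{prop:Korous} in the second. We keep the
normalization \eqref{eq:John}. Both proofs use \eqref{eq:cluster} and Jackson's theorem on the cube $[-d,d]^d$: a function with
H\"older constant $L$ of order $s\le1$ can be approximated uniformly from $\Pi_m$ with error at most $cL(m+1)^{-s}$.

\subsection{Partial sums}
Let $A=\max_{k\le2n}\Lambda_p(k)$. For a bounded function $h$, we write $[h,S_n]g=hS_ng-S_n(hg)$.

\begin{lem}\label{lem:commutator}
If $|h|\le1$ and $h$ has Lipschitz constant at most $L$ on $[-d,d]^d$, then
$$
\|[h,S_n]\|_{L^2\to L^p}\le c\,(1+L)^{1/2}A .
$$
\end{lem}

\begin{proof}
We may assume that all functions are real. Let $Q\in\Pi_m$, $1\le m\le n$. Then
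$$
[Q,S_n]g=(I-S_n)(QS_ng)-S_n\big(Q(I-S_n)g\big).
$$
The first term lies in $\CV_{n+1}\oplus\cdots\oplus\CV_{n+m}$. The second lies in $\CV_{n-m+1}\oplus\cdots\oplus\CV_n$, because
$Q(I-S_n)g$ is orthogonal to $\Pi_{n-m}$. By \eqref{eq:cluster},
$$
\|[Q,S_n]\|_{L^2\to L^p}\le c\,m^{1/2}A\,\|Q\|_\infty .
$$
For an arbitrary bounded function $b$, \eqref{eq:cluster} also gives $\|[b,S_n]\|_{L^2\to L^p}\le c\,n^{1/2}A\|b\|_\infty$.

Let $N=\lfloor\log_2n\rfloor$ and $Q_{-1}=0$. For $0\le j\le N$, let $Q_j\in\Pi_{2^j}$ be a best uniform approximation to $h$ on
the cube. Then $\|h-Q_j\|_\infty\le c\min\{1,(1+L)2^{-j}\}$. Writing $h=\sum_{j=0}^N(Q_j-Q_{j-1})+(h-Q_N)$, we conclude that
$$
\|[h,S_n]\|_{L^2\to L^p}\le cA\sum_{j=0}^\infty2^{j/2}\min\{1,(1+L)2^{-j}\}\le c\,(1+L)^{1/2}A .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sn}]
We first note that $W\le c$. Indeed, let $u\in\Omega$ and $t=1/(2d+2)$. By \eqref{eq:John}, every $v\in\frac12\BB^d$ has the form
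$v=(1-t)b+tu$ with $b\in\BB^d$. Hence $W(v)\ge t^\alpha W(u)$, and we integrate over $v$.

Choose a smooth function $\psi\ge0$, supported in $\frac12\le\|u\|\le2$, such that $\sum_{j\in\mathbb Z}\psi(2^ju)=1$ for $u\ne0$.
Let $T_j$ be the integral operator on $L^2(\mu)$ with kernel $K_n(x,y)\psi(2^j(x-y))$. Since $K_n$ is bounded and $\Omega$ has
diameter at most $2d$, we have $S_ng=\sum_{j\ge j_0}T_jg$ pointwise, where $j_0$ depends only on $d$.

Write $\psi(u)=\int\widehat\psi(\xi)e^{i\la\xi,u\ra}\d\xi$ and $e_\xi(x)=e^{i\la\xi,x\ra}$. Since $\int\widehat\psi=\psi(0)=0$,
$$
T_jg=\int_{\RR^d}\widehat\psi(\xi)\,[e_{2^j\xi},S_n]\big(e_{-2^j\xi}\,g\big)\,\d\xi .
$$
Lemma \ref{lem:commutator} therefore gives $\|T_j\|_{L^2\to L^p}\le c\,2^{j/2}A$.

Partition $\RR^d$ into cubes $C$ of side $2^{-j}$, with characteristic functions $\chi_C$. Each cube has measure
$\mu(C)\le c\,2^{-jd}$. The function $T_j(g\chi_C)$ is supported in the concentric cube of side $5\cdot2^{-j}$, and these larger
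cubes have bounded overlap. By H\"older's inequality,
$$
\|T_jg\|_p^p\le c\sum_C\|T_j(g\chi_C)\|_p^p\le c\,(2^{j/2}A)^p\sum_C\mu(C)^{\tau p}\|g\chi_C\|_p^p .
$$
Thus $\|T_j\|_{L^p\to L^p}\le c\,2^{j(\frac12-d\tau)}A$. The condition $p>\frac{2d}{d-1}$ means that $d\tau>\frac12$, so summing
over $j$ gives $\|S_n\|_{L^p\to L^p}\le cA$. Since $\frac{2d}{d-1}>p_D$, the stated bounds follow from Theorem \ref{thm:all},
\eqref{eq:exact} and \eqref{eq:doubling}.

Finally, let $(\Omega,W)$ be conic. If $g$ depends only on $x_d$, then $\proj_ng=\la g,f_n\ra f_n$, with $f_n$ as in
\eqref{eq:radial}. Hence $\|\proj_n\|_{L^p\to L^p}\ge\|f_n\|_p\|f_n\|_{p'}$. By \eqref{eq:Darboux},
$\|f_n\|_{p'}\ge\|f_n\|_1\ge c$. The lower bound now follows from \eqref{eq:radialp} and $\proj_n=S_n-S_{n-1}$.
\end{proof}

\subsection{Perturbed weights}
In this subsection the constants may depend on $h$ and $\Omega$. Norms and projections still refer to $W$.

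\begin{proof}[Proof of Proposition \ref{prop:Korous}]
The function $1/h$ extends to a H\"older function of order $s$ on the cube. For $1\le m\le n$, choose $Q\in\Pi_{m-1}$ with
$\|1/h-Q\|_\infty\le c\,m^{-s}$. If $P\in\Pi_{n-m}$, then $PQ$ is orthogonal to $f$ for the weight $hW$, so that
$$
\la f,P\ra=\int_\Omega fP\,(1/h-Q)\,h\,\d\mu .
$$
Hence $\|S_{n-m}f\|_2\le c\,m^{-s}\|f\|_2$. With the convention $S_k=0$ for $k<0$, we have
$$
f=\proj_nf+\sum_{1\le2^j\le n}\big(S_{n-2^j}-S_{n-2^{j+1}}\big)f .
$$
The $j$th term involves at most $2^j$ degrees and has $L^2$ norm at most $c\,2^{-js}\|f\|_2$. Since $s>\frac12$,
\eqref{eq:cluster} gives
$$
\|f\|_p\le c\max_{k\le n}\Lambda_p(k)\,\|f\|_2 .
$$
Up to a constant factor, the right-hand sides of \eqref{eq:all} and \eqref{eq:each} are nondecreasing in $n$, the latter by
Corollary \ref{cor:growth}. This proves the proposition.
\end{proof}

\begin{thebibliography}{99}

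\bibitem{BEZ} P. Borwein, T. Erd\'elyi and J. Zhang,
M\"untz systems and orthogonal M\"untz--Legendre polynomials,
\textit{Trans. Amer. Math. Soc.} \textbf{342} (1994), 523--542.

\bibitem{CLM} T. Chaumont-Frelet, S. Lemaire and C. Marczewski,
Discrete functional analysis over star-shaped elements with application to the $hp$-a posteriori error control of polytopal
methods, arXiv:2612.37280.

\bibitem{DaiP} F. Dai and A. Prymak,
Optimal polynomial meshes exist on any multivariate convex domain,
\textit{Found. Comput. Math.} \textbf{24} (2024); arXiv:2205.14111.

\bibitem{DaiX} F. Dai and Y. Xu,
Boundedness of projection operators and Ces\`aro means in weighted $L^p$ space on the unit sphere,
\textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 3189--3221.

\bibitem{De} S. Denisov,
The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies
$w,w^{-1}\in L^\infty(\mathbb T)$, \textit{Sb. Math.} \textbf{209} (2018); arXiv:1611.00267.

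\bibitem{DP} Z. Ditzian and A. Prymak,
On Nikol'skii inequalities for domains in $\RR^d$,
\textit{Constr. Approx.} \textbf{44} (2016), 23--60.

\bibitem{DX} C. F. Dunkl and Y. Xu,
\textit{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits,
Isoperimetric problems for convex bodies and a localization lemma,
\textit{Discrete Comput. Geom.} \textbf{13} (1995), 541--559.

\bibitem{MW} J. M. Melenk and T. Wurzer,
On the stability of the boundary trace of the polynomial $L^2$-projection on triangles and tetrahedra,
\textit{Comput. Math. Appl.} \textbf{67} (2014), 944--965.

\bibitem{N} P. Nevai,
\textit{Orthogonal Polynomials}, Mem. Amer. Math. Soc. \textbf{18} (1979), no.~213.

\bibitem{Pr} A. Prymak,
Geometric computation of Christoffel functions on planar convex domains,
\textit{J. Approx. Theory} \textbf{268} (2021); arXiv:2003.12833.

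\bibitem{So} C. D. Sogge,
Oscillatory integrals and spherical harmonics,
\textit{Duke Math. J.} \textbf{53} (1986), 43--65.

\bibitem{Sz} G. Szeg\H{o},
\textit{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{X20} Y. Xu,
Orthogonal polynomials and Fourier orthogonal series on a cone,
\textit{J. Fourier Anal. Appl.} \textbf{26} (2020), Article 36.

\bibitem{X22} Y. Xu,
Bernstein inequality on conic domains and triangles, arXiv preprint, May 2022.

\end{thebibliography}

\end{document}
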